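\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\bF{\mathbb F}
\def\bG{\mathbb G}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Ent{\operatorname{Ent}}
\def\tr{\operatorname{tr}}
\newcommand{\nn}[1]{\llbracket #1\rrbracket_\beta}

\begin{document}

\title[Games with precise private observations]{Existence and uniqueness of Nash equilibria in stochastic differential games with precise private observations}
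\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $n$-player games in which the players steer a nondegenerate diffusion on the torus, do not see each other's actions, and observe the state only through private signals corrupted by white noise. Each player must then forecast the forecasts of the others, and the solvability of such games is a long-standing question. We prove that there is exactly one Nash equilibrium when every signal identifies the state and the observation noises are small enough. The horizon is arbitrary, and no convexity or monotonicity in the state is required. The equilibrium is in pure strategies, and it converges at an explicit rate to the feedback equilibrium of the fully observed game. With a single player, this gives a positive answer, for precise observations, to the question of existence of strict-sense optimal controls for partially observed diffusions.
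\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When all the players of a nondegenerate stochastic differential game observe the state, an equilibrium is obtained by solving a system of parabolic equations, the Nash system \cite{Friedman}. This paper deals with the game in which nobody observes the state $X$. Player $i$ only sees the signal
\[
dY^i_t=h_i(X_t)\,dt+\eps_i\,dB^i_t ,
\]
and she sees neither the signals nor the actions of the others. To estimate the state, she must estimate their actions. These depend on their own estimates, which involve their estimates of hers, and so on. This is Townsend's problem of forecasting the forecasts of others \cite{Townsend}. It is present for all positive values of the $\eps_i$, however small. There is no common state variable on which to run a dynamic program, the best response problems are not convex, and pure strategies do not form a strongly compact set.

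Our main result, Theorem \ref{thm:main}, states that this game has exactly one Nash equilibrium if the $h_i$ are embeddings of the state space and the $\eps_i$ are below a positive threshold. The drift is affine in the actions and each running cost is strongly convex in the player's own action, but the dependence on the state is general. Uniqueness holds among all strategies, including randomized ones with unbounded memory. The threshold does not depend on the correlations between the observation noises, nor on what the players know at time $0$. We derive this from Theorem \ref{thm:general}, which applies to abstract information structures and also covers delays.

Differential games with private noisy measurements go back at least to Willman \cite{Willman}, and the work on them has been concentrated on linear-quadratic Gaussian models. Hambly, Xu and Yang \cite{HXY} describe games with private beliefs as an open problem, and solve a discrete time model with linear policies and observed actions. The closest model to ours is that of Babichenko \cite{Babichenko}, which is linear-quadratic, in continuous time, and has hidden actions. It is shown there that any solution of a certain deterministic fixed point problem is an equilibrium, and solutions are computed numerically. In discrete time, the common information approach requires beliefs that do not depend on the strategies \cite{NGLB}, or else looks for equilibria in a class that may contain none \cite{OTT}. For nonlinear diffusions, the results we know of concern teams, in which all the players have the same cost. Charalambous and Ahmed \cite{CA} obtain a conditional maximum principle, which is sufficient under global convexity assumptions, and existence in relaxed classes is studied in \cite{CA,PY}. To our knowledge, neither existence nor uniqueness had been proved for nonlinear nonzero-sum games with private white noise observations on an arbitrary horizon.

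The question is already delicate for one player. Fleming and Pardoux \cite{FP} constructed optimal controls in a wide sense, which need not be functions of the observations. The existence of a strict-sense optimal control is recorded as open in Borkar's survey \cite{Borkar}. It holds in models with a finite dimensional filter such as that of \cite{Wonham}, and it fails in the adaptive control problem of \cite{BKR}. Corollary \ref{cor} proves it, together with uniqueness, for nonlinear models with precise observations. We make no claim about large observation noise.

The proof works on a fixed probability space, where the strategies leave the paths untouched and act only through likelihood weights. Changing the strategies has two effects on the incentives of a player. It changes her future costs, and this effect is absorbed by an exponential weight in time. It also changes her interpretation of the past. The second effect is a conditional covariance between her marginal cost and a likelihood ratio. Since the ratio is a martingale, this covariance is small as soon as she can predict her marginal cost with an error that is small in BMO norm. The same bound shows that the first order conditions are sufficient.

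The BMO estimate is obtained by comparison with the Nash system. The difficulty is that it must hold conditionally on the whole hidden history, including the rare histories after which a player is badly mistaken. We prove that her filter recovers from any such history, to the scale $\sqrt\eps$, in a time of order $\eps\log(1/\eps)$, whatever the strategies. Her forecasts of her own future signal are then comparable with the true ones, with constants that do not depend on $\eps$.

Comparison with a smooth solution of a limiting equation is the method of \cite{CDLL}. In \cite{BCCD} it is combined, as it is here, with estimates on the logarithm of a randomly reweighted measure that are uniform over bounded strategies. The weak formulation is that of \cite{HLP,CA}, and the BMO inequalities we need are classical \cite{Kazamaki,Stromberg}. For uncontrolled Markov signals, the accuracy and the memory of the filter at small noise were studied in \cite{Picard,AZ}. Our filter estimates use a variant of the gauge transformation of robust filtering \cite{Clark} and the coupling of \cite{Wang}.

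Section \ref{sec:model} contains the model and the main results. The auxiliary estimates are stated in Section \ref{sec:aux}, and the main results are deduced from them in Section \ref{sec:proofs}. The estimates themselves are proved in Sections \ref{sec:weights} and \ref{sec:filter}. Section \ref{sec:prospects} lists some remaining questions.

\subsection*{Notation}
We write $\T^d=\R^d/\mathbb Z^d$, with its distance $\dist$, and $\pi(\varphi)=\int\varphi\,d\pi$. The relative entropy of $Q$ with respect to $Q'$ is $\Ent(Q|Q')$. For $a=(a^1,\dots,a^n)$, the tuple $a^{-i}$ is obtained by removing $a^i$. Processes that agree $dt\otimes\P$-almost everywhere are identified. The positive constants $c$ and $C$ may change from line to line. They depend only on the \emph{data}, meaning the horizon, the dimensions, the action sets, the coefficients and the functions $h_i$. In particular, they do not depend on the strategies or on the parameters $\eps_i,K,\delta,\beta$ introduced below.

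\section{The model and the main results}\label{sec:model}

\subsection{Formulation of the game}
Let $(\Omega,\cF,\bF=(\cF_t)_{0\le t\le T},\P)$ satisfy the usual conditions and carry a $d$-dimensional $\bF$-Brownian motion $W$. The state is the $\T^d$-valued solution of
\[
dX_t=\sigma(t,X_t)\,dW_t,
\]
where $X_0$ is any $\cF_0$-measurable random variable. Player $i\in\{1,\dots,n\}$ takes her actions in a nonempty compact convex set $A^i\subset\R^{d_i}$. For $a\in A:=A^1\times\dots\times A^n$, we let
\begin{equation}\label{eq:structure}
b(t,x,a)=b_0(t,x)+\sum_{i=1}^n b_i(t,x)a^i\in\R^d,\qquad
f^i(t,x,a)=\ell^i(t,x,a^i)+\tilde\ell^i(t,x,a^{-i}).
\end{equation}
The terminal costs are denoted by $g^i$. The following assumption is always in force.

\medskip
\noindent\textbf{(A)} The functions $\sigma,b_0,b_i,\ell^i,\nabla_a\ell^i,\tilde\ell^i$ are Lipschitz continuous in all their variables, $\sigma$ is everywhere invertible, and $g^i\in C^3(\T^d)$. For some $\mu>0$, all the functions $\ell^i(t,x,\cdot)$ are $\mu$-strongly convex.
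\medskip

A \emph{control} is an $\bF$-progressive process $\alpha$ with values in $A$. We put $b^\alpha_t=b(t,X_t,\alpha_t)$ and
\[
L^\alpha_t=\exp\Big(\int_0^t b^\alpha_s\cdot dW_s-\frac12\int_0^t|b^\alpha_s|^2ds\Big),\qquad \P^\alpha=L^\alpha_T\cdot\P .
\]
Under $\P^\alpha$, the process $W^\alpha=W-\int_0^\cdot b^\alpha_sds$ is a Brownian motion and $dX_t=\sigma(t,X_t)(b^\alpha_tdt+dW^\alpha_t)$. The cost to player $i$ is
\[
J^i(\alpha)=\E^\alpha\Big[\int_0^Tf^i(t,X_t,\alpha_t)\,dt+g^i(X_T)\Big].
\]

The information of player $i$ is a subfiltration $\bG^i=(\cG^i_t)_{0\le t\le T}$ of $\bF$ satisfying the usual conditions. Her set of strategies $\cA^i$ consists of all the $\bG^i$-progressive processes with values in $A^i$. A profile $\alpha\in\cA:=\cA^1\times\dots\times\cA^n$ is a \emph{Nash equilibrium} if
\[
J^i(\alpha)\le J^i(w,\alpha^{-i})\qquad\text{for all } i \text{ and all } w\in\cA^i .
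\]
This is a closed-loop notion. When player $i$ deviates, the others keep the same functionals of their observations, and the law of these observations changes.

\subsection{The Nash system}
Define
\[
H^i(t,x,a,z)=f^i(t,x,a)+b(t,x,a)\cdot z,\qquad
\hat a^i(t,x,p)=\operatorname*{argmin}_{a\in A^i}\{\ell^i(t,x,a)+p\cdot a\}.
\]
We often use the following fact. If $a$ and $a'$ minimize two differentiable $\mu$-strongly convex functions $\phi$ and $\phi'$ over $A^i$, then adding the two variational inequalities gives
\begin{equation}\label{eq:argmin}
\mu|a-a'|\le|\nabla\phi(a')-\nabla\phi'(a')| .
\end{equation}
In particular, $\hat a^i$ is Lipschitz continuous. The Nash system of the fully observed game is
\begin{equation}\label{eq:nash}
\begin{aligned}
&\partial_tv^i+\tfrac12\tr(\sigma\sigma^\top D^2v^i)+H^i\big(t,x,\bar a(t,x),\sigma^\top\nabla v^i\big)=0,\qquad v^i(T,\cdot)=g^i,\\
&\bar a^i(t,x)=\hat a^i\big(t,x,p^i(t,x)\big),\qquad p^i=b_i^\top\sigma^\top\nabla v^i .
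\end{aligned}
\end{equation}
The next result is classical, see \cite{Friedman}. We recall its proof in the appendix.

\begin{prop}\label{prop:nash}
System \eqref{eq:nash} has a solution of class $C^{1,2}$ on $[0,T]\times\T^d$.
\end{prop}

We fix such a solution and let $\bar\alpha_t=\bar a(t,X_t)$. The functions $p^i$ and $\bar a^i$ are bounded and Lipschitz continuous in $x$. The control $\bar\alpha$ does not belong to $\cA$ in general.

\subsection{Existence and uniqueness results}
Private white noise observations are described as follows.

\medskip
\noindent\textbf{(O)} For each $i$, the map $h_i:\T^d\to\R^{m_i}$ is a $C^2$ embedding, $\eps_i>0$, and $(W,B^i)$ is a standard $\bF$-Brownian motion of dimension $d+m_i$. The filtration $\bG^i$ is the usual augmentation of the filtration generated by a $\sigma$-field $\mathcal S^i\subset\cF_0$ and by
\[
Y^i_t=\int_0^th_i(X_s)\,ds+\eps_iB^i_t .
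\]

For instance, $h_i(x)=(\cos2\pi x_l,\sin2\pi x_l)_{1\le l\le d}$ is allowed. Nothing more is assumed about the joint law of $B^1,\dots,B^n$ or about the initial information $\mathcal S^1,\dots,\mathcal S^n$.

\begin{thm}[Private white noise observations]\label{thm:main}
There exist $\eps_0>0$ and $C$, depending only on the data, with the following property. If {\rm(O)} holds and $\eps:=\max_i\eps_i\le\eps_0$, then the game has exactly one Nash equilibrium $\alpha$. Moreover,
\[
\E^\alpha\int_0^T|\alpha_t-\bar a(t,X_t)|^2dt\le C\eps,\qquad
\max_i\big|J^i(\alpha)-\E[v^i(0,X_0)]\big|\le C\sqrt\eps .
\]
\end{thm}

The proof uses only two properties of the filtrations. For an $\bF$-progressive process $\zeta$, we define the squared BMO norm on $[t,T]$ by
\[
[\zeta]_t=\sup_{t\le s\le T}\Big\|\E\Big[\int_s^T|\zeta_u|^2du\,\Big|\,\cF_s\Big]\Big\|_{L^\infty}.
\]
We write $[\zeta]^\alpha_t$ when $\E$ is replaced by $\E^\alpha$, and $[\zeta]^{\alpha,i}_t$ when, in addition, $\cF_s$ is replaced by $\cG^i_s$.

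\begin{defn}
Let $K\ge1$ and $\delta>0$. The information is \emph{$(K,\delta)$-precise} if the following holds for each $i$.
\begin{itemize}
\item[(P1)] There is a $\bG^i$-progressive $\T^d$-valued process $\hat X^i$ with $[\dist(X,\hat X^i)]_0\le\delta$.
\item[(P2)] For all $\alpha\in\cA$, all $t\in[0,T]$ and all $\bG^i$-progressive $\zeta$ with $|\zeta|\le1$,
\[
[\zeta]^\alpha_t\le K[\zeta]^{\alpha,i}_t+\delta .
\]
\end{itemize}
\end{defn}

Condition (P1) says that the player can track the state. Condition (P2) says that an observable quantity which she always expects to be small is also expected to be small by someone who knows the entire past.

\begin{thm}[General information structures]\label{thm:general}
For each $K\ge1$, there exists $\delta_0>0$, depending only on $K$ and the data, such that the game has exactly one Nash equilibrium $\alpha$ whenever the information is $(K,\delta)$-precise with $\delta\le\delta_0$. Moreover,
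\begin{equation}\label{eq:rate}
\E^\alpha\int_0^T|\alpha_t-\bar\alpha_t|^2dt+\max_i\big|J^i(\alpha)-\E[v^i(0,X_0)]\big|^2\le C\sum_{i=1}^n[\dist(X,\hat X^i)]_0 .
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Under the assumptions of either theorem, the following holds.
\begin{enumerate}
\item If $n=1$, there is a unique optimal control adapted to the observations.
\item If $n=2$, $f^2=-f^1$ and $g^2=-g^1$, the game has a value and a unique saddle point.
\item If $f^i$ and $g^i$ do not depend on $i$, the equilibrium is the unique minimizer of the common cost over $\cA$. Hence person-by-person optimality implies team optimality.
\end{enumerate}
\end{cor}

\begin{rem}
(1) \emph{Randomization.} Under (O), suppose that we add to each $\mathcal S^i$ a random variable $\vartheta^i$, where $(\vartheta^1,\dots,\vartheta^n)$ is $\cF_0$-measurable and independent of the state, the signals and the initial information. By Fubini's theorem, the original equilibrium remains an equilibrium. Theorem \ref{thm:main} also applies to the enlarged game. So neither mixing nor initial correlation creates other equilibria.

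(2) \emph{Delays.} Suppose that $\cF_{t-\delta}\subset\cG^i_t$ for all $i$ and $t\ge\delta$, with arbitrary private information about the more recent past. Then (P1) holds with $\hat X^i_t=X_{t-\delta}$ for $t\ge\delta$ and with $C\delta$ in place of $\delta$. Splitting the integral at $s+\delta$ and conditioning on $\cG^i_{s+\delta}$ gives (P2) with $K=1$. Theorem \ref{thm:general} thus covers all games with a small enough sharing delay.

(3) \emph{The embedding assumption cannot be removed.} Take $n=d=1$, $X_0=0$, $\mathcal S^1$ trivial, $\sigma=1$, $b=a\in[-1,1]$, $f^1=a^2/2$, $h_1(x)=\cos2\pi x$ and $g^1=Mh_1$. The symmetry $x\mapsto-x$ gives $J^1(\alpha)=J^1(-\alpha)$, so a unique optimal control would be zero. But the constant control $a$ costs $Ta^2/2+Me^{-2\pi^2T}\cos(2\pi aT)$, and zero is not optimal for large $M$. The conclusion of Theorem \ref{thm:main} then fails for every $\eps_1>0$.
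\end{rem}

\section{Auxiliary results for the proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:aux}

For a control $\alpha$ and $\beta\ge1$, we put
\[
\|\zeta\|_\alpha^2=\E^\alpha\int_0^T|\zeta_t|^2dt,\qquad
\|\zeta\|_{\alpha,\beta}^2=\E^\alpha\int_0^Te^{\beta t}|\zeta_t|^2dt,\qquad
\nn{\zeta}=\sup_{0\le t\le T}e^{\beta t}[\zeta]_t .
\]
The first three lemmas are proved in Section \ref{sec:weights}, and the results on the filter in Section \ref{sec:filter}.

\subsection{Analysis of the likelihood weights}

\begin{lem}\label{lem:weights}
Let $\alpha,\gamma$ be controls and $R=L^\gamma/L^\alpha$. Then
\begin{equation}\label{eq:RH}
\E^\alpha\big[(R_T/R_s)^2\,\big|\,\cF_s\big]\le C,\qquad 0\le s\le T,
\end{equation}
and the same bound holds when $\P^\alpha$ or $\P^\gamma$ is replaced by $\P$. Moreover,
\begin{equation}\label{eq:R}
\E^\alpha|R_T-1|^2\le C\|\alpha-\gamma\|_\alpha^2,\qquad
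\|\alpha-\gamma\|_\gamma\le C\|\alpha-\gamma\|_\alpha .
\end{equation}
\end{lem}

\begin{lem}\label{lem:bmo}
Let $\alpha$ be a control and let $\zeta$ be $\bF$-progressive. Then $c[\zeta]_t\le[\zeta]^\alpha_t\le C[\zeta]_t$. If $M$ is a c\`adl\`ag $\P^\alpha$-martingale of $\bF$ or of one of the $\bG^i$, and $\eta$ is bounded and $\bF$-progressive, then
\begin{equation}\label{eq:carleson}
\|\zeta M\|_\alpha^2\le C[\zeta]_0\,\E^\alpha[M_T^2],\qquad
\E^\alpha\Big[\Big(\int_0^T|\zeta_t||\eta_t|dt\Big)^2\Big]\le C[\zeta]_0\|\eta\|_\alpha^2 .
\end{equation}
\end{lem}

We mostly use these lemmas in the following combination. If $R=L^\gamma/L^\alpha$ and $\bar R_t=\E^\alpha[R_T|\cG^i_t]=\E^\alpha[R_t|\cG^i_t]$, then
\begin{equation}\label{eq:key}
\|\zeta(R-1)\|_\alpha^2+\|\zeta(\bar R-1)\|_\alpha^2\le C[\zeta]_0\,\|\alpha-\gamma\|_\alpha^2 .
\end{equation}

\subsection{The Nash system as an approximation of the costs}
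For a control $\alpha$, we define $Z^{i,\alpha}$ by the Kunita--Watanabe decomposition under $\P^\alpha$:
\begin{equation}\label{eq:KW}
\int_0^Tf^i(t,X_t,\alpha_t)dt+g^i(X_T)=\int_0^TZ^{i,\alpha}_t\cdot dW^\alpha_t+M^{i,\alpha}_T .
\end{equation}
Here $M^{i,\alpha}$ is a square integrable $\bF$-martingale orthogonal to $W^\alpha$, and $\E[M^{i,\alpha}_0]=J^i(\alpha)$. By It\^o's formula and \eqref{eq:nash},
\[
\bar Z^i_t:=Z^{i,\bar\alpha}_t=(\sigma^\top\nabla v^i)(t,X_t),\qquad J^i(\bar\alpha)=\E[v^i(0,X_0)].
\]
In particular, $\bar Z^i$ is bounded.

\begin{lem}\label{lem:costs}
For all controls $\alpha,\gamma$, all $i$ and all $\beta\ge1$,
\begin{align}
J^i(\alpha)-J^i(\gamma)&=\E^\alpha\int_0^T\big[H^i(t,X_t,\alpha_t,Z^{i,\gamma}_t)-H^i(t,X_t,\gamma_t,Z^{i,\gamma}_t)\big]dt,\label{eq:diff}\\
\nn{Z^{i,\alpha}-\bar Z^i}&\le\frac C\beta\,\nn{\alpha-\bar\alpha},\label{eq:Zbmo}\\
\|Z^{i,\alpha}-Z^{i,\gamma}\|^2_{\alpha,\beta}&\le C\Big(\frac1\beta+e^{\beta T}[Z^{i,\gamma}-\bar Z^i]_0\Big)\|\alpha-\gamma\|^2_{\alpha,\beta}.\label{eq:Zl2}
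\end{align}
\end{lem}

\subsection{Analysis of the filter}\label{sub:filter}
Here we assume (O), fix a player and drop her index from $h_i,\eps_i,B^i,Y^i,\bG^i$. We suppose that $\eps\le1/e$. For a control $\alpha$, let $\pi_t$ be the conditional law of $X_t$ given $\cG_t$ under $\P^\alpha$.

\begin{prop}[Recovery from an arbitrary past]\label{prop:filter}
There exists $C_0$, depending only on the data, such that the following holds with $\tau=C_0\eps\log(1/\eps)$. For every control $\alpha$ and all times $s\ge0$ and $r\in[s+\tau,T]$,
\[
\E^\alpha\Big[\int_{\T^d}\dist(y,X_r)^2\,\pi_r(dy)\,\Big|\,\cF_s\Big]\le C\eps\qquad\text{a.s.}
\]
\end{prop}

The conditioning is on the full $\sigma$-field $\cF_s$, so that $\pi_s$ may be concentrated far from $X_s$. The scale $\sqrt\eps$ matters because of the next lemma. For a fixed $r<T$, let $Q_x$ be the law under $\P$ of $(Y_u-Y_r)_{r\le u\le T}$ when the state starts from $x$ at time $r$.

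\begin{lem}\label{lem:entropy}
For all $x,y\in\T^d$, we have $\Ent(Q_x|Q_y)\le C\dist(x,y)^2/\eps$.
\end{lem}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:general}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:general}}
{\ }\smallskip

\noindent\textit{First Step.} We show that equilibria are fixed points of a map $\Phi:\cA\to\cA$. For $\alpha\in\cA$, let $\Pi^{i,\alpha}$ be the optional projection on $\bG^i$ under $\P^\alpha$. Thus $\Pi^{i,\alpha}[\zeta]_t=\E^\alpha[\zeta_t|\cG^i_t]$ for almost every $t$, and $\Pi^{i,\alpha}$ is a contraction for $\|\cdot\|_{\alpha,\beta}$. Put
\[
G^{i,\alpha}_t=b_i(t,X_t)^\top Z^{i,\alpha}_t,\qquad
\phi^{i,\alpha}_t(a)=\Pi^{i,\alpha}\big[\ell^i(\cdot,X,a)+G^{i,\alpha}\cdot a\big]_t .
\]
Using the conditional law of $X_t$, we define $\phi^{i,\alpha}_t(a)$ for all $a$ simultaneously. It is differentiable and $\mu$-strongly convex in $a$. Its minimizer over $A^i$ is a $\bG^i$-progressive process, which we call $\Phi^i(\alpha)$.

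For $w\in\cA^i$ and $\gamma=(w,\alpha^{-i})$, formulas \eqref{eq:diff} and \eqref{eq:structure} give
\begin{equation}\label{eq:dev}
J^i(\gamma)-J^i(\alpha)=\E^\gamma\int_0^T\big[\ell^i(t,X_t,w_t)-\ell^i(t,X_t,\alpha^i_t)+G^{i,\alpha}_t\cdot(w_t-\alpha^i_t)\big]dt .
\end{equation}
Suppose that $\alpha$ is an equilibrium. Take $w=\alpha^i+\theta(\Phi^i(\alpha)-\alpha^i)$, divide by $\theta$ and let $\theta\downarrow0$. By \eqref{eq:R}, the density of $\P^\gamma$ with respect to $\P^\alpha$ tends to $1$ in $L^2(\P^\alpha)$. Hence
\[
0\le\E^\alpha\int_0^T\nabla\phi^{i,\alpha}_t(\alpha^i_t)\cdot(\Phi^i(\alpha)_t-\alpha^i_t)\,dt\le-\mu\|\Phi^i(\alpha)-\alpha^i\|_\alpha^2,
\]
where the second inequality follows from strong convexity and the minimality of $\Phi^i(\alpha)_t$. So $\Phi(\alpha)=\alpha$.

For later use, we split the marginal cost of player $i$ into a part that she knows and an error. For $\alpha\in\cA$ and $w\in\cA^i$, define $\xi^i(\alpha,w)$ by
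\begin{equation}\label{eq:split}
\nabla_a\ell^i(t,X_t,w_t)+G^{i,\alpha}_t=\big\{\nabla_a\ell^i(t,\hat X^i_t,w_t)+p^i(t,\hat X^i_t)\big\}+\xi^i_t(\alpha,w).
\end{equation}
The term in braces is bounded and $\bG^i$-progressive. Since $p^i(t,X_t)=b_i(t,X_t)^\top\bar Z^i_t$,
\begin{equation}\label{eq:e}
|\xi^i(\alpha,w)|\le C\,\mathsf e^{i,\alpha},\qquad\text{where}\quad \mathsf e^{i,\alpha}:=|Z^{i,\alpha}-\bar Z^i|+\dist(X,\hat X^i).
\end{equation}

\noindent\textit{Second Step.} We prove an a priori estimate. Apply \eqref{eq:argmin} to $\phi^{i,\alpha}_t$ and to the function $a\mapsto\ell^i(t,\hat X^i_t,a)+p^i(t,\hat X^i_t)\cdot a$, whose minimizer is $\bar a^i(t,\hat X^i_t)$. Since $A^i$ is bounded and $\bar a^i$ is Lipschitz continuous, we get from \eqref{eq:e}
\begin{equation}\label{eq:pointwise}
|\Phi^i(\alpha)-\bar\alpha^i|\le C\zeta^i+C\dist(X,\hat X^i),\qquad \zeta^i:=\min\big(1,\Pi^{i,\alpha}[\mathsf e^{i,\alpha}]\big).
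\end{equation}
By Jensen's inequality and the tower property, $[\zeta^i]^{\alpha,i}_t\le[\mathsf e^{i,\alpha}]^{\alpha,i}_t\le[\mathsf e^{i,\alpha}]^\alpha_t$. Then (P2) and Lemma \ref{lem:bmo} yield $[\zeta^i]_t\le CK[\mathsf e^{i,\alpha}]_t+C\delta$. Together with (P1) and \eqref{eq:Zbmo}, this gives a constant $C_1\ge1$, depending only on the data, such that
\begin{equation}\label{eq:apriori}
\nn{\Phi(\alpha)-\bar\alpha}\le\frac{C_1K}\beta\,\nn{\alpha-\bar\alpha}+C_1Ke^{\beta T}\delta .
\end{equation}
From now on $\beta\ge2C_1K$, and we put
\[
\kappa=2C_1Ke^{\beta T}\delta,\qquad \cB=\{\alpha\in\cA:\nn{\alpha-\bar\alpha}\le\kappa\}.
\]
By \eqref{eq:apriori}, $\Phi$ maps $\cB$ into itself. Every fixed point of $\Phi$ lies in $\cB$, because $\nn{\alpha-\bar\alpha}$ is always finite. We may take $C_1$ large enough for $\cB$ to contain the profile $(\bar a^i(\cdot,\hat X^i))_{1\le i\le n}$, so that $\cB$ is not empty. Finally, by \eqref{eq:Zbmo},
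\begin{equation}\label{eq:small}
[\alpha-\bar\alpha]_0+[\mathsf e^{i,\alpha}]_0\le C\kappa,\qquad\alpha\in\cB .
\end{equation}

\noindent\textit{Third Step.} We prove a contraction estimate. Let $\alpha,\gamma\in\cB$ and fix $i$. Write $w=\Phi^i(\alpha)$, $w'=\Phi^i(\gamma)$ and $\xi=\xi^i(\gamma,w')$, and let $R,\bar R$ be as in \eqref{eq:key}. The term in braces in \eqref{eq:split} is left unchanged by both $\Pi^{i,\alpha}$ and $\Pi^{i,\gamma}$. Therefore \eqref{eq:argmin} gives
\[
\mu|w-w'|\le\big|\Pi^{i,\alpha}[G^{i,\alpha}-G^{i,\gamma}]\big|+\big|\Pi^{i,\alpha}[\xi]-\Pi^{i,\gamma}[\xi]\big| .
\]
By Bayes' formula,
\[
\Pi^{i,\gamma}[\xi]-\Pi^{i,\alpha}[\xi]=\frac{\Pi^{i,\alpha}[\xi(R-\bar R)]}{\bar R}.
\]
We use these two relations on the set $\{\bar R\ge1/2\}$. On its complement we use $1\le2|\bar R-1|$. In all cases,
\[
|w-w'|\le C\,\Pi^{i,\alpha}\big[|Z^{i,\alpha}-Z^{i,\gamma}|\big]+C\,\Pi^{i,\alpha}\big[|\xi||R-\bar R|\big]+2|w-w'||\bar R-1| .
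\]
Since $\gamma$, $\Phi(\alpha)$ and $\Phi(\gamma)$ belong to $\cB$, we have $[\xi]_0+[w-w']_0\le C\kappa$ by \eqref{eq:small}. We estimate the first term on the right by \eqref{eq:Zl2} and the other two by \eqref{eq:key}. Summing over $i$, we obtain
\begin{equation}\label{eq:c1}
\|\Phi(\alpha)-\Phi(\gamma)\|^2_{\alpha,\beta}\le C\Big(\frac1\beta+\kappa e^{\beta T}\Big)\|\alpha-\gamma\|^2_{\alpha,\beta}.
\end{equation}
Next, let $R'=L^\alpha/L^\gamma$. We use $R'\le2+(R'-1)^2$, and then \eqref{eq:key} with $\zeta=\alpha-\gamma$ and with the roles of $\alpha$ and $\gamma$ exchanged. This gives
\begin{equation}\label{eq:c2}
\|\alpha-\gamma\|^2_{\alpha,\beta}=\E^\gamma\int_0^Te^{\beta t}R'_t|\alpha_t-\gamma_t|^2dt\le(2+C\kappa e^{\beta T})\|\alpha-\gamma\|^2_{\gamma,\beta}.
\end{equation}
We now fix $\beta$ large, in terms of $K$ and the data. We then take $\delta_0$, and hence $\kappa$, small. By \eqref{eq:c1} and \eqref{eq:c2}, this can be done so that
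\begin{equation}\label{eq:contraction}
\|\Phi(\alpha)-\Phi(\gamma)\|_{\alpha,\beta}\le\tfrac12\|\alpha-\gamma\|_{\gamma,\beta},\qquad\alpha,\gamma\in\cB .
\end{equation}

\noindent\textit{Fourth Step.} We show that $\Phi$ has exactly one fixed point. If $\alpha$ and $\gamma$ are fixed points, they lie in $\cB$. Applying \eqref{eq:contraction} twice gives $\|\alpha-\gamma\|_{\alpha,\beta}\le\frac14\|\alpha-\gamma\|_{\alpha,\beta}$, so $\alpha=\gamma$.

For existence, take $\alpha^{(0)}\in\cB$ and $\alpha^{(k+1)}=\Phi(\alpha^{(k)})$. By \eqref{eq:contraction}, the numbers $u_k=\|\alpha^{(k+1)}-\alpha^{(k)}\|_{\alpha^{(k)},\beta}$ satisfy $u_{k+1}\le u_k/2$. By \eqref{eq:RH} and the Cauchy--Schwarz inequality,
\[
\E\int_0^T|\alpha^{(k+1)}_t-\alpha^{(k)}_t|\,dt\le Cu_k .
\]
Hence $\alpha^{(k)}$ converges almost everywhere to some $\alpha\in\cA$, and $\alpha\in\cB$ by Fatou's lemma. The actions are bounded and the densities $L^{\alpha^{(k)}}_T$ are bounded in $L^2(\P)$. Therefore
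\[
\|\Phi(\alpha)-\alpha^{(k+1)}\|_{\alpha,\beta}\le\tfrac12\|\alpha-\alpha^{(k)}\|_{\alpha^{(k)},\beta}\longrightarrow0,
\]
which shows that $\Phi(\alpha)=\alpha$.
\smallskip

\noindent\textit{Fifth Step.} We show that the fixed point $\alpha$ is an equilibrium. Let $\gamma\in\cA$ be any profile, not necessarily in $\cB$. Fix $i$, put $\eta=\gamma^i-\alpha^i$, and let $R,\bar R$ be as in \eqref{eq:key}. With $\Gamma_t=\nabla_a\ell^i(t,X_t,\alpha^i_t)+G^{i,\alpha}_t$, strong convexity gives
\begin{align*}
I^i(\gamma)&:=\E^\gamma\int_0^T\big[\ell^i(t,X_t,\gamma^i_t)-\ell^i(t,X_t,\alpha^i_t)+G^{i,\alpha}_t\cdot\eta_t\big]dt\\
&\ge\frac\mu2\|\eta\|_\gamma^2+\E^\alpha\int_0^T\bar R_t\,\Gamma_t\cdot\eta_t\,dt+\E^\alpha\int_0^T(R_t-\bar R_t)\,\Gamma_t\cdot\eta_t\,dt .
\end{align*}
In the middle term, we may replace $\Gamma_t$ by its projection $\nabla\phi^{i,\alpha}_t(\alpha^i_t)$. This term is thus nonnegative, because $\alpha^i_t$ minimizes $\phi^{i,\alpha}_t$. In the last term, we may replace $\Gamma$ by $\xi^i(\alpha,\alpha^i)$, because $\Pi^{i,\alpha}[R-\bar R]=0$. By \eqref{eq:key} and \eqref{eq:small}, its absolute value is at most $C\sqrt\kappa\,\|\gamma-\alpha\|_\alpha^2$. The second inequality in \eqref{eq:R}, with $\alpha$ and $\gamma$ exchanged, then yields
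\begin{equation}\label{eq:verif}
I^i(\gamma)\ge\frac\mu2\|\gamma^i-\alpha^i\|_\gamma^2-C_2\sqrt\kappa\,\|\gamma-\alpha\|_\gamma^2,
\end{equation}
where $C_2$ depends only on the data. We decrease $\delta_0$ so that $nC_2\sqrt\kappa\le\mu/4$. If $\gamma^{-i}=\alpha^{-i}$, then \eqref{eq:dev} and \eqref{eq:verif} give $J^i(\gamma)-J^i(\alpha)=I^i(\gamma)\ge0$. So $\alpha$ is an equilibrium. By the first and fourth steps, it is the only one.
\smallskip

\noindent\textit{Conclusion.} It remains to prove \eqref{eq:rate}. For any $\beta'\ge1$, we deduce from \eqref{eq:pointwise}, from \eqref{eq:Zl2} with $\gamma=\bar\alpha$, and from Lemma \ref{lem:bmo} that
\[
\|\alpha-\bar\alpha\|^2_{\alpha,\beta'}\le C\sum_i\|\mathsf e^{i,\alpha}\|^2_{\alpha,\beta'}\le\frac C{\beta'}\|\alpha-\bar\alpha\|^2_{\alpha,\beta'}+Ce^{\beta'T}\sum_i[\dist(X,\hat X^i)]_0 .
\]
Taking $\beta'$ large in terms of the data gives the bound on the strategies. By \eqref{eq:diff} and the boundedness of $\bar Z^i$, we also have $|J^i(\alpha)-J^i(\bar\alpha)|\le C\|\alpha-\bar\alpha\|_\alpha$. \qed

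\subsection{Proof of Theorem \ref{thm:main}}
We fix a player and use the notation of Subsection \ref{sub:filter}. We prove (P1) with $\delta=C\eps$, and (P2) with $\delta=4\tau$ and a constant $K$ that depends only on the data. Since $\tau\to0$ as $\eps\to0$, the result then follows from Theorem \ref{thm:general}.
\smallskip

\noindent\textit{First Step.} We check (P1). For $t\ge\eps$, let $\bar Y_t=(Y_t-Y_{t-\eps})/\eps$, and let $\hat X_t$ be a Borel function of $\bar Y_t$ that minimizes $|h(\cdot)-\bar Y_t|$. For $t<\eps$, let $\hat X_t=0$. Since $h$ is an embedding of a compact manifold,
\begin{equation}\label{eq:bilip}
c\dist(x,y)\le|h(x)-h(y)|\le C\dist(x,y).
\end{equation}
Hence $\dist(X_t,\hat X_t)\le C|\bar Y_t-h(X_t)|$ for $t\ge\eps$. Moreover,
\[
\bar Y_t-h(X_t)=\frac1\eps\int_{t-\eps}^t\big(h(X_u)-h(X_t)\big)du+B_t-B_{t-\eps}.
\]
So $\E[\dist(X_t,\hat X_t)^2|\cF_s]\le C\eps$ for $t\ge s+\eps$. On $[s,s+\eps]$ the distance is bounded. Thus $[\dist(X,\hat X)]_0\le C\eps$.
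\smallskip

\noindent\textit{Second Step.} Let $\alpha,t,\zeta$ be as in (P2) and let $\varkappa>[\zeta]^{\alpha,i}_t$. We claim that, for some $N$ depending only on the data,
\begin{equation}\label{eq:half}
\P^\alpha\Big(\int_s^T|\zeta_u|^2du>N\varkappa+\tau\,\Big|\,\cF_s\Big)\le\frac12,\qquad t\le s\le T .
\end{equation}
Since $|\zeta|\le1$, we may assume that $r:=s+\tau<T$, and it is enough to bound the conditional probability of
\[
F=\Big\{\int_r^T|\zeta_u|^2du>N\varkappa\Big\}.
\]
By Markov's inequality, $\P^\alpha(F|\cG_r)\le1/N$.

Up to a null set, $\mathbf 1_F(\omega)=\Psi(\omega,(Y_u-Y_r)_{u\ge r}(\omega))$, where $\Psi$ takes values in $\{0,1\}$ and is measurable for the product of $\cG_r$ and the Borel $\sigma$-field. Define the $\cG_r$-measurable random function $q(x)=\int\Psi(\omega,\mathsf y)\,Q_x(d\mathsf y)$. The increments of $(W,B)$ after time $r$ are independent of $\cF_r$ under $\P$, so $\P(F|\cF_r)=q(X_r)$. By \eqref{eq:RH} and the Cauchy--Schwarz inequality,
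\begin{equation}\label{eq:q}
q(X_r)\le C\,\P^\alpha(F|\cF_r)^{1/2},\qquad \P^\alpha(F|\cF_r)\le C\,q(X_r)^{1/2}.
\end{equation}
The first inequality gives, for $N$ large,
\[
\pi_r(q)=\E^\alpha[q(X_r)|\cG_r]\le CN^{-1/2}\le N^{-1/4}.
\]
Now recall that $Q(S)\log(1/Q'(S))\le\log2+\Ent(Q|Q')$ for any event $S$ and any probability measures $Q,Q'$. For fixed $\omega$, we apply this to $S=\{\Psi(\omega,\cdot)=1\}$, $Q=Q_{X_r}$ and $Q'=\int Q_y\,\pi_r(dy)$. By the convexity of the relative entropy and Lemma \ref{lem:entropy},
\[
q(X_r)\le\frac C{\log N}\Big(1+\frac1\eps\int\dist(y,X_r)^2\pi_r(dy)\Big).
\]
Proposition \ref{prop:filter} and the second inequality in \eqref{eq:q} then yield $\P^\alpha(F|\cF_s)\le C(\log N)^{-1/2}$. This proves \eqref{eq:half} for $N$ large enough.
\smallskip

\noindent\textit{Third Step.} We iterate \eqref{eq:half}. Extend $\zeta$ by $0$ after $T$ and fix $s\ge t$. Let $s_0=s$, and let $s_{j+1}$ be the first time $u\in\{s_j+\tau,s_j+2\tau,\dots\}$ such that $\int_{s_j}^u|\zeta|^2>N\varkappa+\tau$, with $s_{j+1}=\infty$ if there is none. These stopping times take countably many values, so \eqref{eq:half} applies to them and gives $\P^\alpha(s_j<\infty|\cF_s)\le2^{-j}$. The integral of $|\zeta|^2$ over $[s_j,s_{j+1})$ is at most $N\varkappa+2\tau$. Therefore
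\[
\E^\alpha\Big[\int_s^T|\zeta_u|^2du\,\Big|\,\cF_s\Big]\le2(N\varkappa+2\tau).
\]
Letting $\varkappa$ decrease to $[\zeta]^{\alpha,i}_t$, we obtain (P2) with $K=2N$ and $\delta=4\tau$. \qed

\subsection{Proof of Corollary \ref{cor}}
The first two items restate the existence and uniqueness of the equilibrium. In the third, the cost $J=J^i$ and the process $Z^{i,\alpha}$ do not depend on $i$. Changing one action at a time in the Hamiltonian in \eqref{eq:diff}, we find $J(\gamma)-J(\alpha)=\sum_iI^i(\gamma)$ for every $\gamma\in\cA$. By \eqref{eq:verif}, this is at least $\frac\mu4\|\gamma-\alpha\|_\gamma^2$. \qed

\section{Proofs of the estimates on the weights and the costs}\label{sec:weights}

\subsection{Proof of Lemma \ref{lem:weights}}
We have $dR_t=R_t(b^\gamma_t-b^\alpha_t)\cdot dW^\alpha_t$. The drifts are bounded, and this gives \eqref{eq:RH}. The same argument applies when one of them is replaced by $0$. Since $|b^\gamma-b^\alpha|\le C|\gamma-\alpha|\le C$ and $R^2\le2+2(R-1)^2$,
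\[
\E^\alpha|R_t-1|^2\le C\|\alpha-\gamma\|_\alpha^2+C\int_0^t\E^\alpha|R_s-1|^2ds .
\]
Gronwall's lemma gives the first bound in \eqref{eq:R}. The second follows from it, since $\|\alpha-\gamma\|^2_\gamma=\E^\alpha\int_0^TR_t|\alpha_t-\gamma_t|^2dt$ and $R\le2+(R-1)^2$. \qed

\subsection{Proof of Lemma \ref{lem:bmo}}
For $s\ge t$,
\[
\E\Big[\Big(\int_s^T|\zeta_u|^2du\Big)^2\Big|\cF_s\Big]=2\,\E\Big[\int_s^T|\zeta_u|^2\,\E\Big[\int_u^T|\zeta|^2\Big|\cF_u\Big]du\,\Big|\,\cF_s\Big]\le2[\zeta]_t^2 .
\]
With \eqref{eq:RH} and the Cauchy--Schwarz inequality, this gives $[\zeta]^\alpha_t\le C[\zeta]_t$. The converse is proved in the same way.

Let $I$ be a nonnegative nondecreasing $\bF$-adapted process. Then
\begin{equation}\label{eq:incr}
\E^\alpha\int_0^T|\zeta_t|^2I_t\,dt\le[\zeta]^\alpha_0\,\E^\alpha[I_T].
\end{equation}
Indeed, suppose that $I$ is constant on the intervals $[t_k,t_{k+1})$ of a deterministic partition, and put $I_{t_{-1}}=0$. The left side is then $\sum_k\E^\alpha[(I_{t_k}-I_{t_{k-1}})\int_{t_k}^T|\zeta|^2]$, and we condition the $k$th term on $\cF_{t_k}$. The general case follows by monotone convergence along dyadic partitions.

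The choice $I_t=\sup_{u\le t}M_u^2$ and Doob's inequality give the first bound in \eqref{eq:carleson}. For the second, we may assume $[\zeta]_0<\infty$, so that $S_t=\int_0^t|\zeta||\eta|$ is square integrable. By \eqref{eq:incr} with $I=S^2$,
\[
\E^\alpha[S_T^2]=2\,\E^\alpha\int_0^TS_t|\zeta_t||\eta_t|dt\le2\|\eta\|_\alpha\big([\zeta]_0^\alpha\,\E^\alpha[S_T^2]\big)^{1/2},
\]
and the claim follows. \qed

\subsection{Proof of Lemma \ref{lem:costs}}
{\ }\smallskip

\noindent\textit{First Step.} We drop the index $i$ and call $\varrho_t$ the integrand in \eqref{eq:diff}. Inserting $dW^\gamma=dW^\alpha+(b^\alpha-b^\gamma)dt$ in \eqref{eq:KW} for $\gamma$, and subtracting the result from \eqref{eq:KW} for $\alpha$, we get
\begin{equation}\label{eq:rho}
\int_0^T\varrho_t\,dt=\int_0^T(Z^\alpha_t-Z^\gamma_t)\cdot dW^\alpha_t+M^\alpha_T-M^\gamma_T .
\end{equation}
The left side of \eqref{eq:KW} is bounded. By the Burkholder--Davis--Gundy inequality, $\int_0^T|Z^\gamma|^2$ and the quadratic variation of $M^\gamma$ have all their moments finite under $\P^\gamma$, hence also under $\P^\alpha$. Since $M^\gamma$ has zero covariation with $W$, Girsanov's theorem shows that it is a square integrable $\P^\alpha$-martingale orthogonal to $W^\alpha$. The measures $\P^\alpha$ and $\P$ agree on $\cF_0$, so taking expectations in \eqref{eq:rho} gives \eqref{eq:diff}. Taking conditional variances gives
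\begin{equation}\label{eq:var}
\E^\alpha\Big[\int_s^T|Z^\alpha_u-Z^\gamma_u|^2du\,\Big|\,\cF_s\Big]\le\E^\alpha\Big[\Big(\int_s^T|\varrho_u|du\Big)^2\Big|\,\cF_s\Big].
\end{equation}
With $\eta=|\alpha-\gamma|$, we also have
\begin{equation}\label{eq:two}
|\varrho|\le C\eta+C|Z^\gamma-\bar Z|\,\eta,\qquad
\Big(\int_s^T\eta_u\,du\Big)^2\le\frac2\beta\int_s^Te^{\beta(u-s)/2}\eta_u^2\,du .
\end{equation}

\noindent\textit{Second Step.} Take $\gamma=\bar\alpha$, so that $|\varrho|\le C\eta$. By Fubini's theorem,
\[
\int_s^Te^{\beta(u-s)/2}\eta_u^2\,du=\int_s^T\eta_u^2\,du+\frac\beta2\int_s^Te^{\beta(r-s)/2}\int_r^T\eta_u^2\,du\,dr .
\]
For $r\ge s$, Lemma \ref{lem:bmo} gives $\E^\alpha[\int_r^T\eta^2|\cF_s]\le Ce^{-\beta r}\nn{\eta}$. So the conditional expectation of the last display is at most $Ce^{-\beta s}\nn{\eta}$. With \eqref{eq:var} and \eqref{eq:two}, this proves \eqref{eq:Zbmo}.
\smallskip

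\noindent\textit{Third Step.} For a general $\gamma$, let $z(s)=\E^\alpha\int_s^T|Z^\alpha-Z^\gamma|^2$. By \eqref{eq:var}, \eqref{eq:two} and \eqref{eq:carleson},
\[
z(s)\le\frac C\beta\,\E^\alpha\int_s^Te^{\beta(u-s)/2}\eta_u^2\,du+C[Z^\gamma-\bar Z]_0\|\eta\|_\alpha^2 .
\]
We insert this in $\|Z^\alpha-Z^\gamma\|^2_{\alpha,\beta}=z(0)+\beta\int_0^Te^{\beta s}z(s)ds$. Since $\beta\int_0^ue^{\beta s}e^{\beta(u-s)/2}ds\le2e^{\beta u}$, we obtain \eqref{eq:Zl2}. \qed

\section{Proofs of the estimates on the filter}\label{sec:filter}

\subsection{Proof of Proposition \ref{prop:filter}}
We work on $[s,T]$ under $\P^\alpha$, for which $(W^\alpha,B)$ is a Brownian motion. We compare the integrals under the filter of two functions, one that is large far from $X_t$ and one that is concentrated near $X_t$.
\smallskip

\noindent\textit{First Step.} Let $\bar b_t(y)$ be a bounded, jointly measurable version of $\E^\alpha[\sigma(t,X_t)b^\alpha_t\,|\,\cG_t,X_t=y]$. Define
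\[
\mathcal L^y_t=\tfrac12\tr\big(\sigma\sigma^\top(t,y)D_y^2\big)+\bar b_t(y)\cdot\nabla_y,\qquad
\mathcal L^x_t=\tfrac12\tr\big(\sigma\sigma^\top(t,x)D_x^2\big)+\sigma(t,x)b^\alpha_t\cdot\nabla_x .
\]
The coefficients of both operators are bounded by $C$. Put $k(y,x)=h(y)-h(x)$. Below, measures act on the variable $y$, and $x$ is evaluated at $X_t$. Since $dY_t-\pi_t(h)dt=\eps\,dB_t-\pi_t(k)dt$, the filtering equation of Fujisaki, Kallianpur and Kunita \cite{FKK} reads, for $\varphi\in C^2(\T^d)$,
\[
d\pi_t(\varphi)=\pi_t(\mathcal L^y_t\varphi)dt+\big(\pi_t(\varphi k)-\pi_t(\varphi)\pi_t(k)\big)\cdot\Big(\frac{dB_t}\eps-\frac{\pi_t(k)}{\eps^2}dt\Big).
\]
Let $\mathcal E$ solve $d\mathcal E_t=\eps^{-1}\mathcal E_t\,\pi_t(k)\cdot dB_t$ with $\mathcal E_s=1$. The positive measure $\rho_t=\mathcal E_t\pi_t$ then satisfies
\begin{equation}\label{eq:zakai}
d\rho_t(\varphi)=\rho_t(\mathcal L^y_t\varphi)dt+\eps^{-1}\rho_t(\varphi k)\cdot dB_t .
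\end{equation}

To remove the noise $B$, we introduce the process
\[
dU_t=-\eps^{-1}U_t\,dt+dB_t,\qquad U_s=0,
\]
which satisfies $\E^\alpha[|U_t|^2|\cF_s]\le C\eps$. For a smooth positive function $\chi$ on $\T^d$, let
\[
\psi(y,x,u)=e^{-k(y,x)\cdot u/\eps}\chi(y-x),
\]
and write $\rho_t(\psi)$ for $\rho_t(\psi(\cdot,X_t,U_t))$. The differential of $\rho_t(\psi)$ is computed from \eqref{eq:zakai} and It\^o's formula. For a product of a function of $y$ and a function of $(x,u)$, this is integration by parts. The formula extends to $\psi$ by localization and $C^2$ approximation by sums of such products.

Since $\nabla_u\psi=-k\psi/\eps$, the terms in $dB$ cancel. The drift of $U$, its quadratic variation, and its covariation with \eqref{eq:zakai} contribute $\eps^{-2}\psi$ times $U\cdot k$, $\frac12|k|^2$ and $-|k|^2$ respectively. Hence
\begin{equation}\label{eq:gauge}
d\rho_t(\psi)=\rho_t\Big((\mathcal L^y_t+\mathcal L^x_t)\psi+\frac{U_t\cdot k-\frac12|k|^2}{\eps^2}\,\psi\Big)dt+\rho_t\big(\sigma(t,X_t)^\top\nabla_x\psi\big)\cdot dW^\alpha_t .
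\end{equation}

\noindent\textit{Second Step.} Let $\varphi_0(z)=\sum_{l=1}^d\sin^2(\pi z_l)$. This function is comparable with $\dist(z,0)^2$, and $|\nabla\varphi_0|^2\le C\varphi_0$. For constants $0<\lambda\le1\le\Lambda$ to be chosen, we define $\psi_+$ and $\psi_-$ by taking
\[
\chi_+(z)=e^{\lambda\varphi_0(z)/\eps},\qquad\chi_-(z)=\sum_{j\in\mathbb Z^d}e^{-\Lambda|z+j|^2/\eps}.
\]
From now on, $\varphi_0$ and $\chi_\pm$ are evaluated at $y-x$. We have $\psi_+=e^{S/\eps}$ with $S=\lambda\varphi_0-k\cdot u$. Similarly, $\psi_-=\sum_je^{S/\eps}$ with $S=-\Lambda|z_j|^2-k\cdot u$, where $z_j$ runs over the lifts of $y-x$ to $\R^d$. Let $\langle\cdot\rangle_\pm$ denote the average under the probability measure proportional to $e^{S/\eps}\rho_t(dy)$. It acts on $y$ in the first case and on $(y,j)$ in the second. By \eqref{eq:gauge}, the drift of $\log\rho_t(\psi_\pm)$ is
\begin{align*}
\mathsf d_\pm={}&\frac1{\eps^2}\Big\langle\tfrac12|\sigma(t,y)^\top\nabla_yS|^2+U\cdot k-\tfrac12|k|^2\Big\rangle_\pm+\frac1\eps\big\langle(\mathcal L^y_t+\mathcal L^x_t)S\big\rangle_\pm\\
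&+\frac1{2\eps^2}\Big(\big\langle|\sigma(t,X_t)^\top\nabla_xS|^2\big\rangle_\pm-\big|\big\langle\sigma(t,X_t)^\top\nabla_xS\big\rangle_\pm\big|^2\Big).
\end{align*}
For fixed $\eps$, the integrand of the martingale part is bounded by a constant times $1+|U|$. So this part is a true martingale.

For $\psi_+$, we have
\[
|\nabla_xS|^2+|\nabla_yS|^2\le C(\lambda^2\varphi_0+|U|^2),\qquad|(\mathcal L^y_t+\mathcal L^x_t)S|\le C(1+|U|).
\]
Moreover, $U\cdot k-\frac12|k|^2\le|U|^2-c\varphi_0$ by \eqref{eq:bilip}. We can therefore fix $\lambda$ small enough that
\begin{equation}\label{eq:dplus}
\mathsf d_+\le-\frac c{\eps^2}\langle\varphi_0\rangle_++\frac C\eps\Big(1+\frac{|U|^2}\eps\Big).
\end{equation}

For $\psi_-$, the second line in the expression of $\mathsf d_-$ is a variance, hence nonnegative. Ellipticity and the bound $|k|\le C|z_j|$ give
\[
\tfrac12|\sigma(t,y)^\top\nabla_yS|^2+U\cdot k-\tfrac12|k|^2\ge(c\Lambda^2-C)|z_j|^2-C|U|^2 .
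\]
In addition,
\[
\frac1\eps|(\mathcal L^y_t+\mathcal L^x_t)S|\le\frac C\eps\big(\Lambda|z_j|+\Lambda+|U|\big)\le\frac{|z_j|^2}{\eps^2}+\frac{C\Lambda^2}\eps(1+|U|).
\]
We can therefore fix $\Lambda$ large enough that
\begin{equation}\label{eq:dminus}
\mathsf d_-\ge-\frac C\eps\Big(1+\frac{|U|^2}\eps\Big).
\end{equation}
Both $\lambda$ and $\Lambda$ depend only on the data.
\smallskip

\noindent\textit{Third Step.} Let $\tilde\pi_t$ be the probability measure proportional to $e^{-k\cdot U_t/\eps}\pi_t$. Put
\[
P_t=\log\tilde\pi_t(\chi_+)\ge0,\qquad V_t=\log\frac{\rho_t(\psi_+)}{\rho_t(\psi_-)}=P_t-\log\tilde\pi_t(\chi_-).
\]
We have $e^{-P_t}=\langle1/\chi_+\rangle_+$. Two applications of Jensen's inequality then give
\[
\frac\lambda\eps\,\tilde\pi_t(\varphi_0)\le P_t\le\frac\lambda\eps\,\langle\varphi_0\rangle_+ .
\]
Since $e^{-C\varphi_0/\eps}\le\chi_-\le C$, we also have $-C\le-\log\tilde\pi_t(\chi_-)\le C\tilde\pi_t(\varphi_0)/\eps$. Therefore
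\begin{equation}\label{eq:V}
P_t-C\le V_t\le CP_t\le\frac C\eps\langle\varphi_0\rangle_+\le\frac C\eps .
\end{equation}
By \eqref{eq:dplus}, \eqref{eq:dminus} and \eqref{eq:V}, the drift of $V$ is at most $\eps^{-1}(-cV+C+C|U|^2/\eps)$. It\^o's formula for $e^{ct/\eps}V_t$ gives
\[
\E^\alpha[V_r|\cF_s]\le\frac C\eps\,e^{-c(r-s)/\eps}+C .
\]
We take $C_0=1/c$. For $r\ge s+\tau$, we then deduce from \eqref{eq:V} that $\E^\alpha[P_r|\cF_s]\le C$.
\smallskip

\noindent\textit{Conclusion.} We return from $\tilde\pi_r$ to $\pi_r$. By Young's inequality, $|k\cdot U_r|\le\frac\lambda2\varphi_0+C|U_r|^2$. Hence
\[
\pi_r(\chi_+^{1/2})=\frac{\tilde\pi_r(\chi_+^{1/2}e^{k\cdot U_r/\eps})}{\tilde\pi_r(e^{k\cdot U_r/\eps})}\le e^{C|U_r|^2/\eps}\,\frac{\tilde\pi_r(\chi_+)}{\tilde\pi_r(\chi_+^{-1/2})}\le\exp\Big(\frac{C|U_r|^2}\eps+\frac32P_r\Big).
\]
By Jensen's inequality, $\lambda\pi_r(\varphi_0)/(2\eps)\le\frac32P_r+C|U_r|^2/\eps$. Taking the conditional expectation given $\cF_s$ completes the proof. \qed

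\subsection{Proof of Lemma \ref{lem:entropy}}
We lift the state to $\R^d$, with $|x-y|=\dist(x,y)$. We extend $\sigma$ beyond $T$ by $\sigma(T,\cdot)$ and work with a Brownian motion $(W,B)$ started at time $r$. Let $X^x$ be the state started from $x$. On $[r,r+\eps]$, write $\theta_u=r+\eps-u$ and solve
\[
d\Delta_u=\frac{\sigma(u,X^x_u)-\sigma(u,X^x_u-\theta_u\Delta_u)}{\theta_u}\,dW_u,\qquad\Delta_r=\frac{x-y}\eps .
\]
The coefficient is uniformly Lipschitz continuous in $\Delta$ and vanishes at $\Delta=0$. So the equation is well posed, and $\E|\Delta_u|^2\le C|x-y|^2/\eps^2$.

Put $X'_u=X^x_u-\theta_u\Delta_u$ for $u\le r+\eps$. After time $r+\eps$, put $X'=X^x$ and $\Delta=0$. Define
\[
W'=W+\int_r^\cdot\sigma(u,X'_u)^{-1}\Delta_u\,du,\qquad B'=B+\frac1\eps\int_r^\cdot\big(h(X^x_u)-h(X'_u)\big)du .
\]
Then $X'_r=y$ and $dX'_u=\sigma(u,X'_u)dW'_u$, while
\[
\int_r^\cdot h(X^x_u)du+\eps B=\int_r^\cdot h(X'_u)du+\eps B' .
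\]
The law of a Brownian motion plus an adapted drift has relative entropy, with respect to the Wiener measure, at most half the expected energy of the drift \cite{Lehec}. Both drifts above are bounded by $C|\Delta|$. So the law of $(W',B')$ has relative entropy at most $C|x-y|^2/\eps$, and in particular it is absolutely continuous.

Consider the measurable map that sends the driving noises to the signal, for a state started from $y$. It sends the Wiener measure to $Q_y$. By pathwise uniqueness and the last display, it sends the law of $(W',B')$ to $Q_x$. Relative entropy does not increase under a measurable map, and the lemma follows. \qed

\section{Further prospects}\label{sec:prospects}
Our results leave several questions open. The first is the case of large observation noise, where \eqref{eq:key} provides no small factor. The second is the dependence of $\eps_0$ on the horizon. Our threshold deteriorates as $T$ grows, because we compare with the Nash system on the whole of $[0,T]$. A threshold that is uniform in $T$ would seem to require estimates on how fast equilibrium strategies forget the past.

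The structure \eqref{eq:structure} is also used in an essential way. If the marginal cost of a player depended on the current actions of the others, the constant $K$ would enter \eqref{eq:apriori} without the factor $1/\beta$. Finally, compactness of the state space gives the bound $V_s\le C/\eps$ in \eqref{eq:V}. On $\R^d$ the recovery time of the filter depends on the size of its error, and (P2) would have to be replaced by a weighted condition.

\appendix
\section{Proof of Proposition \ref{prop:nash}}
We use the linear parabolic theory of \cite{LSU}. Write \eqref{eq:nash} as
\[
\partial_tv^i+\tfrac12\tr(\sigma\sigma^\top D^2v^i)+F^i(t,x,\nabla v)=0 .
\]
The function $F$ is locally Lipschitz continuous. Since the actions are bounded, $|F(t,x,\nabla v)|\le C(1+|\nabla v|)$. For $w\in C([0,T];C^1(\T^d))^n$, let $\mathcal Tw$ solve the linear equations with sources $F^i(t,x,\nabla w)$ and terminal values $g^i$. By the $W^{1,2}_q$ estimates with $q>d+2$, the map $\mathcal T$ is continuous and compact. If $v=\theta\mathcal Tv$ with $\theta\in[0,1]$, the gradient bound for the fundamental solution gives
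\[
\|v(t)\|_{C^1}\le C+C\int_t^T(s-t)^{-1/2}\big(1+\|v(s)\|_{C^1}\big)ds .
\]
By the singular Gronwall lemma, $v$ is bounded independently of $\theta$. Schaefer's theorem provides a fixed point of $\mathcal T$. Its gradient is H\"older continuous by Sobolev embedding, and the Schauder estimates show that it is of class $C^{1,2}$ on $[0,T]\times\T^d$. \qed

\begin{thebibliography}{99}

\bibitem{AZ} R.~Atar and O.~Zeitouni. Exponential stability for nonlinear filtering. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:697--725, 1997.

\bibitem{Babichenko} S.~Babichenko. Forecasting and manipulating the forecasts of others. arXiv:2603.12140, 2026.

\bibitem{BCCD} E.~Bayraktar, A.~Cecchin, A.~Cohen, and F.~Delarue. Finite state mean field games with Wright--Fisher common noise as limits of $N$-player weighted games. \emph{Math. Oper. Res.}, 47, 2022.

\bibitem{BKR} V.~E. Bene\v s, I.~Karatzas, and R.~W. Rishel. The separation principle for a Bayesian adaptive control problem with no strict-sense optimal law. In \emph{Applied Stochastic Analysis}. Gordon and Breach, 1991.

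\bibitem{Borkar} V.~S. Borkar. Controlled diffusion processes. \emph{Probab. Surv.}, 2:213--244, 2005.

\bibitem{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry, and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.

\bibitem{CA} C.~D. Charalambous and N.~U. Ahmed. Dynamic team theory of stochastic differential decision systems with decentralized noisy information structures via Girsanov's measure transformation. arXiv:1309.1913, 2013.

\bibitem{Clark} J.~M.~C. Clark. The design of robust approximations to the stochastic differential equations of nonlinear filtering. In \emph{Communication Systems and Random Process Theory}. Sijthoff \& Noordhoff, 1978.

\bibitem{FP} W.~H. Fleming and E.~Pardoux. Optimal control for partially observed diffusions. \emph{SIAM J. Control Optim.}, 20:261--285, 1982.

\bibitem{Friedman} A.~Friedman. Stochastic differential games. \emph{J. Differential Equations}, 11:79--108, 1972.

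\bibitem{FKK} M.~Fujisaki, G.~Kallianpur, and H.~Kunita. Stochastic differential equations for the non linear filtering problem. \emph{Osaka J. Math.}, 9:19--40, 1972.

\bibitem{HLP} S.~Hamad\`ene, J.-P. Lepeltier, and S.~Peng. BSDEs with continuous coefficients and stochastic differential games. In \emph{Backward Stochastic Differential Equations}, Pitman Res. Notes Math. 364. Longman, 1997.

\bibitem{HXY} B.~Hambly, R.~Xu, and H.~Yang. Linear-quadratic Gaussian games with asymmetric information: belief corrections using the opponents actions. arXiv:2307.15842, 2023.

\bibitem{Kazamaki} N.~Kazamaki. \emph{Continuous Exponential Martingales and BMO}. Lecture Notes in Math. 1579. Springer, 1994.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{Lehec} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 49:885--899, 2013.

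\bibitem{NGLB} A.~Nayyar, A.~Gupta, C.~Langbort, and T.~Ba\c sar. Common information based Markov perfect equilibria for stochastic games with asymmetric information: finite games. \emph{IEEE Trans. Automat. Control}, 59:555--570, 2014.

\bibitem{OTT} Y.~Ouyang, H.~Tavafoghi, and D.~Teneketzis. An approach to stochastic dynamic games with asymmetric information and hidden actions. arXiv:2301.05288, 2023.

\bibitem{Picard} J.~Picard. Nonlinear filtering of one-dimensional diffusions in the case of a high signal-to-noise ratio. \emph{SIAM J. Appl. Math.}, 46:1098--1125, 1986.

\bibitem{PY} S.~Pradhan and S.~Y\"uksel. Controlled diffusions under full, partial and decentralized information: existence of optimal policies and discrete-time approximations. arXiv:2311.03254, 2023.

\bibitem{Stromberg} J.-O. Str\"omberg. Bounded mean oscillation with Orlicz norms and duality of Hardy spaces. \emph{Indiana Univ. Math. J.}, 28:511--544, 1979.

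\bibitem{Townsend} R.~M. Townsend. Forecasting the forecasts of others. \emph{J. Polit. Econ.}, 91:546--588, 1983.

\bibitem{Wang} F.-Y. Wang. Harnack inequality for SDE with multiplicative noise and extension to Neumann semigroup on nonconvex manifolds. \emph{Ann. Probab.}, 39:1449--1467, 2011.

\bibitem{Willman} W.~W. Willman. Formal solutions for a class of stochastic pursuit-evasion games. \emph{IEEE Trans. Automat. Control}, 14:504--509, 1969.

\bibitem{Wonham} W.~M. Wonham. On the separation theorem of stochastic control. \emph{SIAM J. Control}, 6:312--326, 1968.

\end{thebibliography}
\end{document}
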